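\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\gO}{\mathsf{O}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\pro}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Biaxial actions, non-negative curvature and the Kervaire spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The Kervaire spheres are a natural test case for how much symmetry an exotic sphere of non-negative sectional curvature can have. They occur among the Brieskorn varieties
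$$M^{2n-1}_d=\{z\in\C^{n+1}\mid z_0^d+z_1^2+\dots+z_n^2=0,\ |z|=1\},$$
on which $\gO(n)$ acts through the variables $z_1,\dots,z_n$. Together with a commuting circle action, this gives a cohomogeneity one action of $\SO(2)\SO(n)$. Invariant metrics of positive curvature were studied by Back and Hsiang \cite{BH}. Grove, Verdiani, Wilking and Ziller \cite{GVWZ} proved that for $n\ge4$ and $d\ge3$ no invariant metric has non-negative curvature. He \cite{He} found further obstructed cohomogeneity one manifolds, and He and Rajan \cite{HR} replaced the group by $\SO(2)\G_2$ when $n=7$ and $d$ is odd. In the other direction, the recent preprint \cite{CDNZ} constructs a positively curved metric on the Kervaire sphere $M^9_3$, so some symmetry assumption appears to be necessary.

All of these obstructions are in cohomogeneity one. We show that the circle is not needed, and that $\SO(n)$ can be replaced by a subgroup which does not grow with $n$. All metrics in this paper are smooth.

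\begin{main}
Let $d\ge3$. No metric of non-negative sectional curvature on $M^{2n-1}_d$ is invariant under the standard subgroup $\gO(4)\subset\gO(n)$, for $n\ge4$, or under the standard subgroup $\SO(5)\subset\SO(n)$, for $n\ge5$.
\end{main}

These actions have cohomogeneity $2n-6$ and $2n-8$. For $n\ge5$, Theorem A contains the theorem of \cite{GVWZ} for smooth metrics. For $n=4$ it concerns a group of smaller dimension which is not a subgroup of theirs.

The function $z_0^d$ plays no special role. Let $f$ be a polynomial on $\C^r$, $r\ge1$, with $f(0)=0$, for which $0$ is a regular point or an isolated critical point, and let $\mu(f)$ be its Milnor number. For small $\epsilon$ the link
$$L_f=\{(z,w)\in\C^r\times\C^m\mid f(z)+w_1^2+\dots+w_m^2=0,\ |z|^2+|w|^2=\epsilon^2\}$$
is a smooth $\gO(m)$-manifold. Throughout the paper
$$\G=\gO(m)\text{ with }m\ge4,\qquad\text{or}\qquad \G=\SO(m)\text{ with }m\ge5.$$

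\begin{main}
The link $L_f$ carries a $\G$-invariant metric of non-negative sectional curvature if and only if $\mu(f)\le1$. In that case it is a sphere with a linear action, or the Stiefel manifold $V_2(\R^{r+m})$.
\end{main}

This applies to the Brieskorn models \cite{Bk} of all exotic spheres of dimension at least $9$ which bound parallelizable manifolds.

Theorem B follows from an obstruction for \emph{biaxial} actions, that is, actions modeled on two copies of the standard representation. The orbit space of such an action has a principal stratum $X_0$, and a stratum $Y$ of orbits which are spheres $\Sph^{m-1}$. If $X_0$ is contractible, then $Y$ has a natural infinite cyclic cover $\tilde Y$, see Section 1. We write $b$ for the sum of the rational Betti numbers.

\begin{main}
Let $M$ be a closed connected biaxial $\G$-manifold with $X_0$ contractible. If $M$ has an invariant metric of non-negative sectional curvature, then either $b(\tilde Y)\le2$ or $b(\tilde Y)=\infty$.
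\end{main}

The values $1$, $2$ and $\infty$ are attained by linear spheres, by Stiefel manifolds and by $\Sph^m\times\Sph^m$. Theorems B and C are false for $\gO(3)$. Indeed, $M_d^5$ has $\SO(2)\SO(3)$-invariant metrics of non-negative curvature by \cite{GZ}, and for $d$ odd this group contains $\gO(3)$. Among the groups $\gO(m)$ and $\SO(m)$ with $m\ge3$, this leaves only $\SO(4)$, which we have not been able to decide.

\bigskip

The proof starts from two known inequalities: the convexity of the inverse Gram matrix of Killing fields, due to Verdiani and Ziller \cite{VZ}, and the curvature of the commuting planes used in \cite{GVWZ}. We show that together they concentrate the topology of $\tilde Y$ near a compact convex subset of $X_0$. This set is studied by a variant of the soul construction \cite{CG,Sh} which uses the distance to a part of the boundary, an idea familiar from \cite{Wi}, and by a maximum principle. The latter replaces the comparison of two differential inequalities along the normal geodesic in \cite{GVWZ}.

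Section 1 contains the two inequalities, and Section 2 the reduction to the convex set. Theorem C is proved in Section 3, and Theorems A and B in Section 4.

\section{Biaxial actions and invariant metrics}

Let $\G_{m-j}\subset\G$ be the subgroup fixing the first $j$ basis vectors of $\R^m=\R^2\oplus\R^{m-2}$, and put $\gH=\G_{m-2}$. A $\G$-manifold $M$ is \emph{biaxial} if every isotropy group is conjugate to some $\G_{m-j}$ with $j\in\{0,1,2\}$, and the slice representation is then the sum of $2-j$ copies of $\R^{m-j}$ and a trivial representation. The orbit space is a union $X=X_0\cup Y\cup K$ of the strata with $j=2,1,0$, and $X_0\cup Y$ is a manifold with boundary $Y$.

The group $\gO(2)=N(\gH)/\gH$ acts on the fixed point set $N=M^{\gH}$ with quotient $X$. The isotropy group $\G_x$ of $x\in N$ is the pointwise stabilizer of a subspace $V_x\subset\R^2$ of dimension $j$. The part $N_0$ of $N$ over $X_0$ is a principal $\gO(2)$-bundle.

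Assume that $X_0$ is contractible. The group $\SO(2)$ acts freely on $N\setminus K$. The quotient is a double cover of $X_0\cup Y$ folded along $Y$, and hence is the double of $X_0\cup Y$. Over either half, $N$ is a circle bundle with contractible base. Thus $N\to X$ has a continuous section $s$ over $X_0\cup Y$. We define $\tilde Y$ as the pullback of the universal cover of $\RP^1$ under
$$\psi\colon Y\to\RP^1,\qquad \psi(y)=V_{s(y)}.$$
Two sections differ by a null homotopic map into $\gO(2)$, so $\tilde Y$ does not depend on $s$.

\smallskip

In the rest of this section and in the next two, $M$ is as in Theorem C and carries an invariant metric with $\sec\ge0$. Then $N$ is totally geodesic, and $N_0\to X_0$ is a Riemannian submersion whose horizontal spaces are the normal spaces of the $\G$-orbits. The manifold $X_0$ has $\sec\ge0$. Any two of its points are joined by a minimal geodesic in $X_0$, since a minimal geodesic between principal orbits meets only principal orbits.

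For $v\in\R^2$ and $a\in\R^{m-2}$ we identify $v\wedge a\in\fso(m)$ with its Killing field. Along $N_0$ these fields span the normal bundle of $N$. By our choice of $\G$, every $\gH$-invariant bilinear form on $\R^{m-2}$ is a multiple of the inner product. Therefore
$$\pro{v\wedge a}{w\wedge a'}_x=P_x(v,w)\,\pro{a}{a'},\qquad x\in N,$$
where $P$ is a smooth $\gO(2)$-equivariant map from $N$ to the positive semidefinite symmetric $2\times2$ matrices. The kernel of $P_x$ is $V_x^\perp$. On $N_0$ we put $Q=P^{-1}$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] $Q''\ge0$ along every horizontal geodesic in $N_0$.
\item[(b)] If $v,w\in\R^2$ are orthonormal, then $\pro{\nabla P(v,v)}{\nabla P(w,w)}\le0$ on $N$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is the computation of \cite[Section 1]{VZ}. Fix a unit vector $a$. The fields $v\wedge a$ span the part of the normal bundle of $N_0$ fixed by the stabilizer of $a$ in $\gH$, which is a parallel subbundle. In a parallel orthonormal frame along the geodesic $\gamma$, they form an invertible matrix $J$ with $P=J^tJ$ and $J''+RJ=0$, where $R\ge0$. For any two action fields $A,B$ we have $\pro{A'}{B}-\pro{A}{B'}=\pro{[A,B]}{\gamma'}=0$. Hence $S=J'J^{-1}$ is symmetric, and $S'=-S^2-R$. Differentiating $Q=J^{-1}(J^{-1})^t$ twice gives
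$$Q''=J^{-1}(6S^2+2R)(J^{-1})^t\ge0.$$

(b) Choose orthonormal $a,a'\in\R^{m-2}$. The Killing fields $A=v\wedge a$ and $B=w\wedge a'$ commute, and so
\begin{align*}
\pro{R(A,B)B}{A}&=|\nabla_AB|^2-\pro{\nabla_AA}{\nabla_BB}\\
&=\tfrac14\,\bigl|\nabla\pro{A}{B}\bigr|^2-\tfrac14\,\pro{\nabla|A|^2}{\nabla|B|^2}.
\end{align*}
The bracket of $A$ or $B$ with any field $v''\wedge a''$ lies in $\fso(2)\oplus\fso(m-2)$, and is therefore tangent to $N$ along $N$. Since $A$ and $B$ are normal to $N$, the three gradients above are tangent to $N$ along $N_0$. On $N$ we have $\pro{A}{B}=0$, $|A|^2=P(v,v)$ and $|B|^2=P(w,w)$. This proves the inequality on $N_0$, and by continuity on $N$.
\end{proof}

Let $p_-\le p_+$ be the eigenvalues of $P$, and $q_+=1/p_-$, $q_-=1/p_+$ those of $Q$. They descend to functions on $X$ and $X_0$ respectively, and are smooth outside
$$Z=\{p_-=p_+\}\subset X.$$
Notice that $K\subset Z$ and $Y\cap Z=\emptyset$.

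We view $Q$ as a symmetric endomorphism of the bundle $E=N_0\times_{\gO(2)}\R^2$ over $X_0$, with the connection given by the horizontal spaces. In a smooth orthonormal trivialization of $E$,
$$Q=\begin{pmatrix}u+\re\kappa&\im\kappa\\ \im\kappa&u-\re\kappa\end{pmatrix},\qquad q_\pm=u\pm|\kappa|,$$
with $u\colon X_0\to\R$ and $\kappa\colon X_0\to\C$. By rotating the trivialization we can multiply $\kappa$ by $e^{i\theta}$, for any smooth real function $\theta$.

Lemma \ref{basic}(a) says that $\nabla^2Q(\xi,\xi)\ge0$ for all $\xi$. Hence $u$ and $q_+$ are convex on $X_0$. They are also proper, since $p_-$ vanishes on $Y\cup K$. Applying Lemma \ref{basic}(b) to an eigenbasis gives
\begin{equation}\label{obtuse}
\pro{\nabla p_-}{\nabla p_+}\le0\quad\text{and}\quad\pro{\nabla q_-}{\nabla q_+}\le0
\end{equation}
in $N$ and in $X_0$ respectively, away from $Z$. Over $Z\cap X_0$ the matrix $P$ is scalar, so its vertical derivative vanishes and $dQ$ is a multiple of $dP$. There Lemma \ref{basic}(b) reads
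\begin{equation}\label{umbilic}
|\nabla u|\le|\nabla\re(\bar\zeta\kappa)|\quad\text{for all }\zeta\in\C\text{ with }|\zeta|=1.
\end{equation}
In particular, $\kappa$ is a submersion at every point of $Z\cap X_0$ where $du\ne0$.

\section{Reduction to a convex set}

Scale the metric so that $\min q_+=1$. For $c>1$ put
$$C=\{q_+=1\},\quad U_c=\{q_+<c\},\quad \Omega=X_0\setminus(Z\cup C),\quad\Omega_c=\Omega\cap U_c.$$
The set $C$ is compact and totally convex, and the $U_c$ form a basis of neighborhoods of $C$.

\begin{lem}\label{product}
The inclusions $U_c\subset X_0$, $\ \Omega_c\subset\Omega$ and $Z\cap U_c\subset Z\cap X_0$ are homotopy equivalences, and $C$ is contractible.
\end{lem}

\begin{proof}
We first show that $\nabla Q$ maps $T_zX_0$ onto the space of symmetric matrices at each $z\in Z\cap X_0$ outside $C$. Let $\xi$ be the initial vector of a geodesic from $z$ to $C$. By convexity, the one-sided derivative of $q_+$ in this direction is negative:
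$$du(\xi)+|d\kappa(\xi)|<0.$$
So $du\ne0$, and $d\kappa$ is onto. If $du$ vanished on the kernel of $d\kappa$, then $du=\re(\bar\zeta\,d\kappa)$ for some $\zeta\in\C$, and \eqref{umbilic} would give $|\zeta|\le1$. This contradicts the displayed inequality, and hence $(du,d\kappa)$ is onto.

Near $z$ we can therefore choose a vector field $W$ with $\nabla_WQ=-\Id$. On $\Omega$ the convex function $q_+$ is smooth without critical points, and we choose $W$ with $Wq_+=-1$. A partition of unity gives a vector field on $X_0\setminus C$ whose flow preserves $Z$ and decreases $q_+$ at unit rate. Since $q_+$ is proper, the flow identifies $X_0\setminus C$ with $\{q_+=c\}\times(1,\infty)$, and $Z$ corresponds to a product as well. This gives the three homotopy equivalences. For $c$ close to $1$, the nearest point projection retracts the contractible set $U_c$ onto $C$.
\end{proof}

Let $\tilde\Omega=\{(x,\theta)\in\Omega\times\R\mid\kappa(x)=|\kappa(x)|e^{i\theta}\}$. Up to homeomorphism this cover is independent of the trivialization, as $X_0$ is contractible.

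\begin{lem}\label{boundary}
The spaces $\tilde Y$ and $\tilde\Omega$ have the same homology.
\end{lem}

\begin{proof}
The set $\Omega\cup Y=X\setminus(Z\cup C)$ is a manifold with interior $\Omega$ and boundary $Y$. The $p_+$-eigenline of $P\circ s$ extends $\psi$ to this manifold. On $\Omega$, identifying $\RP^1$ with $\Sph^1$ by doubling angles, the extension is $-\kappa/|\kappa|$ in the trivialization given by $s$. So it suffices to show that $Y\subset\Omega\cup Y$ is a weak homotopy equivalence.

Consider the flow of $-\nabla p_-$ on the part of $N$ over $\Omega\cup Y$. It is $\gO(2)$-equivariant and fixes the points over $Y$. By \eqref{obtuse} it does not decrease $p_+$. Thus $p_+-p_-$ is non-decreasing, and the flow exists for all positive times. Since $p_-$ has no critical points over $\Omega$, it tends to $0$ uniformly on any compact set of initial points, while $p_+$ stays above some $\delta>0$. Every compact subset of $\Omega\cup Y$ is therefore moved into arbitrarily small neighborhoods of a compact set $Y\cap\{p_+\ge\delta\}$, and so into a collar of $Y$. Hence all relative homotopy groups vanish.
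\end{proof}

Given a trivialization, put $\Sigma=\{x\in X_0\mid\re\kappa(x)>0\}$. The next argument goes back to Milnor \cite{M2}.

\begin{lem}\label{cut}
Suppose that $b(\tilde Y)<\infty$ and $\Sigma\cap C=\emptyset$. Then for every $c>1$, $b(\tilde Y)$ is at most the rank of the map $H_*(\Sigma\cap U_c;\mathbb Q)\to H_*(\Sigma;\mathbb Q)$.
\end{lem}

\begin{proof}
Let $\tilde\Omega_c\subset\tilde\Omega$ be the preimage of $\Omega_c$. By Lemmas \ref{product} and \ref{boundary} its homology is finite dimensional, and hence is carried by a compact set. Deck transformations move this set into either of $A_+=\{\theta>-\pi/2\}$ and $A_-=\{\theta<\pi/2\}$. So both maps $H_*(A_\pm)\to H_*(\tilde\Omega_c)$ are onto. By the Mayer--Vietoris sequence, the same is true for $A_+\cap A_-\cong\Sigma\cap U_c$. The resulting surjection onto $H_*(\tilde\Omega_c)\cong H_*(\tilde\Omega)$ factors through $H_*(\Sigma)$.
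\end{proof}

\section{Obstructions and Proof of Theorem C}

We need two lemmas. The first will be used when $C\not\subset Z$, and the second when $C\subset Z$.

We recall the local structure of a compact totally convex set $A\subset X_0$ from \cite[Section 1]{CG}. It is a topological manifold with boundary $\partial A$, whose interior $A^\circ$ is a smooth totally geodesic submanifold. The tangent spaces of $A^\circ$ extend continuously to subspaces $\hat T_y\subset T_yX_0$ for all $y\in A$. Each $y\in\partial A$ has an \emph{outer normal}, that is, a unit vector in $\hat T_y$ making an angle of at least $\pi/2$ with all geodesics in $A$ issuing from $y$. Limits of outer normals are outer normals.

\begin{lem}\label{faces}
Assume $\min u<1$. Let $A\subset\{u\le1\}$ be compact, contractible and totally convex, with $F=A\cap\{u=1\}\ne\emptyset$. Suppose that $A$ is invariant, in the sense that a gradient line of $u$ starting in $A\setminus F$ stays in $A$ until it meets $F$. Then $F$ is homotopy equivalent to a point or to a closed topological manifold with the homology of a sphere.
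\end{lem}

\begin{proof}
We use induction on $\dim A$. If $F=A$ we are done. Otherwise $F\subset\partial A$, since $u$ is convex. If $F=\partial A$ we are done by Lefschetz duality. In the remaining case, let $F'$ be the closure of $\partial A\setminus F$, and let $\rho\colon A\to\R$ be the distance from $F'$.

Let $x\in A^\circ$, and let $\sigma\colon[0,\ell]\to A$ be a shortest geodesic from $F'$ to $x$, with $y=\sigma(0)$. We claim that
\begin{equation}\label{foot}
\pro{\nabla u(y)}{\sigma'(0)}\ge0.
\end{equation}
Suppose not. Moving $x$ along $\sigma$, we may assume that it is close to $y$. At the points of $\partial A\setminus F$, invariance shows that $\nabla u$ lies in $\hat T$ and has non-positive inner product with every outer normal. Passing to a limit, we get $\nabla u(y)\in\hat T_y$ and an outer normal $n$ at $y$ with $\pro{n}{\nabla u(y)}\le0$. For small $\delta>0$, the vector $W=\delta n-\nabla u(y)\in\hat T_y$ satisfies
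$$\pro{W}{n}>0,\qquad\pro{W}{\sigma'(0)}>0,\qquad\pro{W}{\nabla u(y)}<0.$$
Vary $\sigma$ through geodesics which are tangent to $A^\circ$ at $x$, and whose other endpoint moves with velocity $W$. For small positive values of the parameter, this endpoint lies outside $A$, the geodesic is shorter than $\sigma$, and $u<1$ along it by convexity. It therefore meets $\partial A\setminus F$ at a distance less than $\ell$ from $x$. This contradiction proves \eqref{foot}.

By \eqref{foot} and convexity, $u$ is non-decreasing along $\sigma$. This has two consequences. First, $u(y)\le u(x)<1$, so $F'$ agrees with $\partial A$ near $y$. The proof that the distance from $\partial A$ is concave \cite[Theorem 1.10]{CG} involves only a neighborhood of $\sigma$, and therefore shows that $\rho$ is concave on $A^\circ$. By continuity it is concave on $A$. Second, $\pro{\nabla u(x)}{\sigma'(\ell)}\ge0$ for every such $\sigma$. By the first variation formula, $\rho$ is non-decreasing along the gradient lines of $u$ in $A^\circ$. Hence the sets
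$$A^t=\{\rho\ge t\},\qquad 0\le t\le t_0=\max\rho,$$
are compact, totally convex and invariant. By concavity they depend continuously on $t$ in the Hausdorff metric.

Choose $\delta>0$ smaller than the convexity radius at all points of $A$, and smaller than the distance between $\{u=1\}$ and the set $O$ of minima of $u$. Let $t<t'$ be such that $A^t$ lies in the $\delta$-neighborhood of $A^{t'}$. Moving along geodesics to the nearest point is a strong deformation retraction of $A^t$ onto $A^{t'}$, during which the points of $F$ avoid $O$. The gradient lines of $u$ define a retraction $A^t\setminus O\to A^t\cap F$ which maps $A^{t'}\setminus O$ to $A^{t'}\cap F$. Composing the two, we obtain a strong deformation retraction of $A^t\cap F$ onto $A^{t'}\cap F$.

After finitely many such steps we see that $A^{t_0}$ is contractible and that $A^{t_0}\cap F\simeq F$. The distance function $\rho$ is not constant on any open subset of $A^\circ$, so $\dim A^{t_0}<\dim A$. The induction hypothesis completes the proof.
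\end{proof}

In the next lemma all derivatives and norms are Euclidean, and $D_{vw}=\pro{Dv}{w}$.

\begin{lem}\label{morse}
Let $D$ be a smooth map from a neighborhood of $0\in\R^k$ to the symmetric $2\times2$ matrices, with $D(0)=0$ and $dD_0=0$. Suppose that there is a constant $\Lambda$ such that, for all $x$ near $0$, all unit vectors $\xi\in\R^k$ and all orthonormal $v,w\in\R^2$,
\begin{itemize}
\item[(i)] $0\le D(x)\le dD_x(x)$,
\item[(ii)] $d^2D_{ww}(\xi,\xi)\ge-\Lambda|dD|$,
\item[(iii)] $\pro{\nabla D_{vv}}{\nabla D_{ww}}\le\Lambda|x|\,|dD|^2$.
\end{itemize}
Then near $0$ the zero set of $D$ is a smooth submanifold. Its tangent space at $0$ is the kernel of the Hessian of $D_{vv}-D_{ww}$, for any orthonormal $v,w$.
\end{lem}

\begin{proof}
Put $\tau=\frac12\tr D$ and $\beta=\frac12(D_{vv}-D_{ww})$, with Hessians $T$ and $B$ at $0$. By (i) we have $T\pm B\ge0$. The lowest order terms of (iii) give $|Tx|\le|Bx|$, and hence $\tr\bigl((T+B)(T-B)\bigr)\le0$. A product of two positive semidefinite matrices has positive trace unless it vanishes. So $(T+B)(T-B)=0$, and the symmetric part of this equation is
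$$B^2=T^2.$$
Thus $V=\ker T$ is the kernel of $B$ for every choice of $v,w$.

By the implicit function theorem, $S=\{x\mid\nabla\tau(x)\in V\}$ is a submanifold near $0$ with $T_0S=V$. It contains the zeros of $D$, since $\tau\ge0$. We will show that $D$ vanishes on $S$ near $0$. As the Hessians of all entries of $D$ vanish on $V$, we know that $D=O(|x|^3)$ on $S$.

Let $x_i\to0$ be any sequence in $S$ with $L_i=|dD_{x_i}|>0$. We claim that
\begin{equation}\label{tangent}
\text{all limit points of }\ \nabla D_{vw}(x_i)/L_i\ \text{ lie in }V,\text{ for all }v,w\in\R^2.
\end{equation}
It suffices to check this for $\tau$, where it is clear, and for the functions $\beta$. Suppose that $\nabla\tau(x_i)/L_i\to\alpha\in V$ and $\nabla\beta(x_i)/L_i\to\alpha'$. Fix $z\in\R^k$, apply (iii) at $x_i+L_iz$ and divide by $L_i^2$. In the limit we get
$$|\alpha+Tz|^2\le|\alpha'+Bz|^2.$$
The terms quadratic in $z$ cancel, so the linear terms must agree. This means that $B\alpha'=T\alpha=0$, which proves \eqref{tangent}.

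Now suppose that $D$ does not vanish on any neighborhood of $0$ in $S$. Let $h$ be the largest eigenvalue of $D$. The function $h/|x|^{5/2}$ on $S$ tends to $0$ at the origin, and so has a positive maximum on each small closed ball. We obtain points $x_i\to0$ in $S$ with $r_i=|x_i|>0$ and $h_i=h(x_i)>0$, such that $x_i$ maximizes $h/|x|^{5/2}$ on $S\cap\{|x|\le r_i\}$. By (i), $L_i=|dD_{x_i}|>0$. Let $v_i,w_i$ be an orthonormal eigenbasis of $D(x_i)$ with $D(x_i)w_i=h_iw_i$. Passing to a subsequence, we have limits
$$\frac{x_i}{r_i}\to n,\quad\frac{\nabla D_{w_iw_i}(x_i)}{L_i}\to a,\quad\frac{\nabla D_{v_iv_i}(x_i)}{L_i}\to a',\quad\frac{\nabla D_{v_iw_i}(x_i)}{L_i}\to e.$$
All four lie in $V$, by \eqref{tangent}, and $a,a',e$ are not all zero.

Since $D_{w_iw_i}\le h$ with equality at $x_i$, the point $x_i$ also maximizes $D_{w_iw_i}/|x|^{5/2}$ on $S\cap\{|x|\le r_i\}$. The first order conditions for this maximum give
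\begin{equation}\label{first}
a=\gamma n\qquad\text{and}\qquad \tfrac52\,h_i\le(\gamma+o(1))\,r_iL_i
\end{equation}
for some $\gamma\ge0$. By (i) we have $dD_{x_i}(x_i)\ge0$, and by (iii) we have $\pro{a}{a'}\le0$. Therefore
$$\pro{e}{n}^2\le\pro{a}{n}\pro{a'}{n}=\pro{a}{a'}\le0,$$
so $e\perp n$ and $a\perp a'$. Applying (iii) to the basis $(v_i\pm w_i)/\sqrt2$ gives $|a+a'|^2\le4|e|^2$. It follows that
\begin{equation}\label{lower}
e\ne0\qquad\text{and}\qquad\gamma^2\le4|e|^2.
\end{equation}

The opposite bound comes from the second order condition. The rescaled manifolds $r_i^{-1}S$ converge smoothly to $V$, and $e\in V$ is orthogonal to $n$. So there are curves $c_i$ in $S\cap\{|x|=r_i\}$ with $c_i(0)=x_i$, whose unit velocities $\xi_i=c_i'(0)$ converge to $e/|e|$, and with $r_ic_i''(0)\to-n$. For $\theta\in\R$ put $w(t)=\cos(\theta t)w_i+\sin(\theta t)v_i$. The function $\pro{D(c_i(t))w(t)}{w(t)}$ is at most $h_i$, with equality at $t=0$. Its second derivative there is
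$$d^2D_{w_iw_i}(\xi_i,\xi_i)+dD_{w_iw_i}(c_i''(0))+4\theta\,dD_{v_iw_i}(\xi_i)+2\theta^2(D_{v_iv_i}-h_i)\le0.$$
Using (ii) and $D_{v_iv_i}\ge0$, and choosing $\theta=dD_{v_iw_i}(\xi_i)/h_i$, we obtain
$$\frac{2(|e|^2+o(1))L_i^2}{h_i}\le\frac{(\gamma+o(1))L_i}{r_i}.$$
Together with \eqref{first} this gives $5|e|^2\le\gamma^2$, which contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{cut} it suffices to find a trivialization with $\Sigma\cap C=\emptyset$, and a number $c>1$, such that the inclusion $\Sigma\cap U_c\subset\Sigma$ factors up to homotopy through a space with $b\le2$. Since $C$ is contractible, every continuous map $C\to\Sph^1$ has a continuous argument. It can therefore be approximated by $e^{i\theta}$, with $\theta$ smooth on $X_0$. We use this to adjust $\kappa$ along $C$.

\smallskip

\emph{Case 1: $C\not\subset Z$.} On $C$ we have $u=1-|\kappa|$. Hence $\min u<1$, and $F=C\cap Z$ is the set of points of $C$ where $u=1$. As $u$ is convex, $du\ne0$ along $F$. Together with the proof of Lemma \ref{product}, this shows that $\kappa$ is a submersion along all of $Z\cap X_0$, which is therefore a manifold.

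By \eqref{obtuse}, a gradient line of $q_-$ starting in $C\setminus F$ stays in $C$ until it meets $Z$. On $C\setminus F$ we have $\nabla q_+=0$, and so $\nabla q_-=2\nabla u$. Thus $F$ is empty, or Lemma \ref{faces} applies to $A=C$. In both cases the rational \v Cech cohomology of $F$ has dimension at most $2$. The sets $Z\cap U_c$ form a basis of neighborhoods of $F$ in $Z$, and their inclusions are homotopy equivalences by Lemma \ref{product}. By continuity of \v Cech cohomology,
$$b(Z\cap U_2)\le2.$$

Next we choose the trivialization. Take a geodesic in $C$, and a parallel unit section $w$ of $E$ along it with $Qw=w$ at an interior point. The function $\pro{Qw}{w}$ is convex and at most $1$, and hence is constant. So on $C\setminus F$ the $q_+$-eigenline is parallel along geodesics in $C$. The set $C\setminus F$ is dense in $C$. Near any point of $F$, parallel transport from a nearby point of $C\setminus F$ therefore extends the eigenline continuously. In other words, $\kappa/|\kappa|$ extends continuously to $C$, and we can arrange that $\re\kappa<0$ on $C\setminus F$.

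Then $\Sigma$ is disjoint from $C$, and its closure meets $C$ only in $F$. Since $\kappa$ is a submersion along $Z\cap X_0$, a neighborhood of $F$ can be identified with $(Z\cap U_2)\times\{|\zeta|<\delta\}$ in such a way that $\kappa=\zeta$. For $c$ close to $1$ this neighborhood contains $\Sigma\cap U_c$. The inclusion $\Sigma\cap U_c\subset\Sigma$ then factors through
$$(Z\cap U_2)\times\{|\zeta|<\delta,\ \re\zeta>0\}\simeq Z\cap U_2.$$

\smallskip

In the remaining cases $C\subset Z$, so $Q=\Id$ on $C$ and $\Sigma\cap C=\emptyset$ in any trivialization. Along $C$ the form $\nabla^2Q$ is symmetric, because the curvature of $E$ commutes with $\Id$. It is also positive semidefinite, and $\nabla^2Q(\xi,\xi)=0$ if $\xi$ is the velocity of a geodesic in $C$. Hence $\nabla^2Q(\xi,\cdot)=0$, and $\nabla Q$ is parallel along such geodesics. In particular the rank of $d\kappa$ is constant on $C$.

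\smallskip

\emph{Case 2: $C\subset Z$ and $d\kappa\ne0$ on $C$.} We can choose the trivialization so that $d\re\kappa\ne0$ on $C$. This is automatic if the rank is two. If the rank is one, the image of $d\kappa$ is a trivial line bundle over $C$, and we rotate it close to the real axis. Let $\Phi_t$ be the local gradient flow of $\re\kappa$. For small $t>0$ we have $\Phi_t(C)\subset\Sigma$, and so $\Phi_t(U_c)\subset\Sigma$ for $c$ close to $1$. Since the flow preserves $\Sigma$, the inclusion $\Sigma\cap U_c\subset\Sigma$ is homotopic to a map which factors through the contractible set $U_c$.

\smallskip

\emph{Case 3: $C\subset Z$ and $d\kappa=0$ on $C$.} By \eqref{umbilic}, $\nabla Q=0$ on $C$. Fix $p\in C$. Choose normal coordinates $x$ at $p$, and a frame of $E$ which is parallel along radial geodesics. We check that $D=Q-\Id$ satisfies the hypotheses of Lemma \ref{morse}.

Convexity along radial geodesics gives (i), and in particular $|D|=O(|x|\,|dD|)$. The covariant and Euclidean Hessians of $D$ differ by $O(|dD|+|D|)$, which gives (ii). In our frame the horizontal derivative of $P$ is $-P(\nabla Q)P=-dD+O(|x|\,|dD|)$, and its vertical derivative is $O(|D|)$. The metric of $X_0$ is Euclidean up to $O(|x|^2)$. So (iii) follows from Lemma \ref{basic}(b).

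Near $p$ the zero set of $D$ is $C$. By Lemma \ref{morse}, $C$ is thus a closed manifold, and being contractible it is a point. The lemma now shows that this point is a non-degenerate critical point of $\re\kappa$. By the Morse lemma it has a neighborhood whose intersection with $\Sigma$ is homotopy equivalent to a sphere or is empty. This neighborhood contains $U_c$ for $c$ close to $1$.
\end{proof}

\begin{rem*}
For $\G=\SO(4)$ the group $\gH=\SO(2)$ also preserves a skew form on $\R^2$, and $P$ is Hermitian rather than symmetric. The function $\pro{A}{B}$ in the proof of Lemma \ref{basic}(b) then need not vanish on $N$, and its gradient adds a positive term to the curvature. This is why our proof does not cover that group.
\end{rem*}

\section{Links and Proof of Theorems A and B}

The link $L_f$ is a regular level set of invariant functions on $\C^r\times\C^m$, and hence is biaxial. The orbit of $w\in\C^m$ is determined by the Gram matrix of $\re w$ and $\im w$, or equivalently by $|w|^2$ and $\sum w_j^2$. These are subject only to $|\sum w_j^2|\le|w|^2$, with equality exactly when $\re w$ and $\im w$ are linearly dependent. With $\varrho(z)=|z|^2+|f(z)|$ we therefore have
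$$X=\{\varrho\le\epsilon^2\},\qquad X_0=\{\varrho<\epsilon^2\},\qquad Y=\{\varrho=\epsilon^2\}\setminus f^{-1}(0).$$

The set $N$ consists of the points with $w\in\C^2$. We obtain a section $s$ by taking for $(\re w,\im w)$ the columns of the positive semidefinite square root of the Gram matrix. Over $Y$ this gives $w=|w|e^{i\theta}(\cos\theta,\sin\theta)$ for some $\theta$. Here $\psi$ is the line through $(\cos\theta,\sin\theta)$, and $f(z)=-|w|^2e^{2i\theta}$. So $\tilde Y$ is the cover defined by $f/|f|$.

By Hardt's theorem \cite{Ha}, a continuous semialgebraic function is topologically trivial over a small interval $(0,\delta]$, compatibly with any given semialgebraic subset. We apply this to $\varrho$ and to $|z|^2$, with the subset $f^{-1}(0)$. For each of the two functions, the inclusions between small sublevel sets are homotopy equivalences, and they remain so after removing $f^{-1}(0)$. Moreover, once $f^{-1}(0)$ is removed, a small closed sublevel set deformation retracts onto the corresponding level set.

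The two families of sublevel sets are bases of neighborhoods of $0$. It follows that $X_0$ is contractible. It also follows that $Y$ is homotopy equivalent to the complement of $f^{-1}(0)$ in a small sphere, compatibly with $f/|f|$ up to homotopy. By \cite[Theorems 4.8, 6.5 and 7.2]{M1}, $f/|f|$ fibers this complement over the circle, and the fiber has the homotopy type of a wedge of $\mu(f)$ spheres of dimension $r-1$. For $r=1$ this is elementary. Hence
\begin{equation}\label{milnor}
b(\tilde Y)=\mu(f)+1.
\end{equation}

\begin{proof}[Proof of Theorem B]
If $L_f$ has an invariant metric of non-negative curvature, then it satisfies the hypotheses of Theorem C, and \eqref{milnor} gives $\mu(f)\le1$.

Conversely, if $\mu(f)\le1$, then $f=z_1$ or $f=z_1^2+\dots+z_r^2$ in suitable holomorphic coordinates. A change of the coordinates $z$ does not affect the equivariant diffeomorphism type of the link. Indeed, the usual proof \cite[Section 2.A]{Lo} uses a vector field along which both distance functions increase, and this field can be averaged over $\G$. In the first case, forgetting $z_1$ and projecting radially identifies $L_f$ with the unit sphere in $\C^{r-1}\times\C^m$. In the second case, taking real and imaginary parts identifies it with $V_2(\R^{r+m})$. The round metric and the normal homogeneous metric, respectively, are invariant and have non-negative curvature.
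\end{proof}

\begin{proof}[Proof of Theorem A]
Let $m=4$ or $m=5$, and $f=z_0^d+z_1^2+\dots+z_{n-m}^2$. This polynomial is weighted homogeneous, so the radius of the sphere is irrelevant and $M^{2n-1}_d$ is $\gO(m)$-equivariantly diffeomorphic to $L_f$. Since $\mu(f)=d-1\ge2$, Theorem B applies.
\end{proof}

\begin{rem*}
Theorem C is not limited to algebraic examples. Consider a knot manifold \cite[Chapter VI]{Br}, that is, a biaxial manifold with orbit space a $4$-ball and fixed point set a knot $K\subset\Sph^3$. The linear model at a fixed point shows that $\psi$ has degree $\pm1$ on a meridian. Thus $\tilde Y$ is the infinite cyclic cover of the knot complement, and $b(\tilde Y)-1$ is the degree of the Alexander polynomial of $K$. This degree is even, so an invariant metric of non-negative curvature can exist only if the Alexander polynomial is trivial.
\end{rem*}

\begin{thebibliography}{GVWZ}

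\bibitem[BH]{BH} A. Back and W.-Y. Hsiang, \emph{Equivariant geometry and Kervaire spheres}, Trans. Amer. Math. Soc. \textbf{304} (1987), 207--227.

\bibitem[Br]{Br} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bk]{Bk} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972), 413--443.

\bibitem[CDNZ]{CDNZ} Z. Chen, S. Deng, J. Ni and H. Zhang, \emph{Positive sectional curvature on homotopy nine-spheres}, arXiv:2610.03298.

\bibitem[GVWZ]{GVWZ} K. Grove, L. Verdiani, B. Wilking and W. Ziller, \emph{Non-negative curvature obstructions in cohomogeneity one and the Kervaire spheres}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 159--170.

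\bibitem[GZ]{GZ} K. Grove and W. Ziller, \emph{Curvature and symmetry of Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem[Ha]{Ha} R. Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem[He]{He} C. He, \emph{New examples of obstructions to non-negative sectional curvatures in cohomogeneity one manifolds}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6093--6118.

\bibitem[HR]{HR} C. He and P. Rajan, \emph{Fake $13$-projective spaces with cohomogeneity one actions}, arXiv:1601.03723.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. \textbf{77}, Cambridge University Press, 1984.

\bibitem[M1]{M1} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies \textbf{61}, Princeton University Press, 1968.

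\bibitem[M2]{M2} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber and Schmidt, 1968, 115--133.

\bibitem[Sh]{Sh} V. Sharafutdinov, \emph{The Pogorelov--Klingenberg theorem for manifolds homeomorphic to $\R^n$}, Siberian Math. J. \textbf{18} (1977), 649--657.

\bibitem[VZ]{VZ} L. Verdiani and W. Ziller, \emph{Concavity and rigidity in non-negative curvature}, J. Differential Geom. \textbf{97} (2014), 349--375; arXiv:1012.2265.

\bibitem[Wi]{Wi} B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. \textbf{163} (2006), 607--668.

\end{thebibliography}

\end{document}
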